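\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbK}{\mathbb K}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\calY}{\mathcal Y}
\newcommand{\sfC}{\mathsf C}
\newcommand{\mfw}{\mathfrak w}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\GD}{\varGamma_{\rm D}}
\newcommand{\GN}{\varGamma_{\rm N}}
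\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\sel}{\sigma_{\rm el}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\STEP}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\noindent{\LARGE\bfseries A short existence proof for\\[.25em]
Kelvin--Voigt thermoviscoelasticity\\[.25em] at large strains}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract}: We give a short proof of the theorem of Mielke and
Roub\'\i\v cek on energy-conserving weak solutions in quasistatic,
frame-indifferent thermoviscoelasticity of second-grade materials. A scheme
consisting of two monotone problems produces a solution on a time interval whose
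length is independent of the temperature. The total energy, which is used only
for exact solutions, then continues it. No regularized system, discrete
total-energy estimate, or nonconvex minimization is needed. As in the earlier
proofs, the global result uses loads with an integrable time derivative. An
example shows that the growth hypotheses alone do not prevent blow-up under loads
that are merely square integrable.

\bigskip
\noindent AMS Classification: 35K55, 35Q74, 74A15, 74A30, 80A17.

\section{Introduction}

The analysis of thermoviscoelastic solids began in one space dimension
\cite{Daf82}. In higher dimensions it rests on the $L^1$-theory of parabolic
equations \cite{BoG89}, because the heat produced by viscosity is only
integrable. Large strains add two obstacles. The stored energy blows up under
total compression, and a frame-indifferent viscosity controls only the rate of
the Cauchy--Green tensor \cite{Ant98}. A.\,Mielke and T.\,Roub\'\i\v cek
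\cite{MiR20} overcame both for second-grade materials and obtained global weak
solutions that satisfy the mechanical and the total energy balance.

Their proof regularizes the viscosity and the heat source, discretizes in time by
nonconvex minimization, and passes to two successive limits. The regularization is
there because the total energy cannot be estimated along their scheme, see
\cite[Rem.\,6.1]{MiR20}. The most direct proof known to us is that of R.\,Badal,
M.\,Friedrich, and M.\,Kru\v z\'\i k \cite{BFK23}. They remove the regularization
by proving an inductive bound for the discrete total energy. This requires a finer
estimate of the coupling energy to keep the temperature non-negative, and the limit
passage then follows \cite{MiR20}. Later papers treat strict positivity of the
temperature \cite{BF24}, inertia \cite{AB26}, and frame indifference of the scheme
itself \cite{BF26}.

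We observe that the approximation need not respect the total energy at all. The
proof has four ingredients:
\begin{itemize}
\item[$(\alpha)$] While the deformation gradient stays in a compact set, the
elastic stress is bounded uniformly in the temperature. The mechanical equation
therefore has a life span that does not depend on the temperature. It suffices to
solve the problem for a short time and to restart.
\item[$(\beta)$] For a short time, the whole elastic stress can be taken from the
previous step. The mechanical step is then a convex problem without a determinant
constraint. Semiconvexity estimates and nonconvex chain rules are not needed.
\item[$(\gamma)$] The heat source is explicit too, and we cut it off from below so
that a step cannot remove more heat than is present. The thermal step is then
strongly monotone and preserves non-negativity. The cut-off disappears in the limit
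by a pointwise argument.
\item[$(\delta)$] The coefficient in the generalized Korn inequality is a gradient.
Hence the classical Korn inequality can replace the theorems of P.\,Neff
\cite{Nef02} and W.\,Pompe \cite{Pom03}.
\end{itemize}

Several ideas are borrowed. The staggered scheme, the thermal energy as a
variable, and the strong convergence of strain rates by comparison of energies are
from \cite{MiR20}. The explicit adiabatic term is from \cite{BFK23}, and a
linearized isothermal scheme is used for computations in \cite{DJ21}. Short-time
existence followed by continuation is a classical strategy; for viscoelastic solids
see \cite{BKS24}. The determinant bound is due to T.J.\,Healey and S.\,Kr\"omer
\cite{HeK09}. The argument in $(\delta)$ is the one for Korn's inequality in
curvilinear coordinates \cite{Cia05}. The temperature gradient is estimated by the
truncation method of \cite{BB95,AM99}. No result of \cite{MiR20} or \cite{BFK23}
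is used.

Section~\ref{se:Model} states the model and Theorem~\ref{thm:Main}, and compares
the hypotheses with those of \cite{MiR20}. Section~\ref{se:Aux} collects the tools.
The scheme is analyzed in Section~\ref{se:Disc}, its limit is a local solution by
Section~\ref{se:Limit}, and Section~\ref{su:Cont} continues this solution.
Sections~\ref{su:Small} and~\ref{su:Loads} concern very weak coercivity and rough
loads. These cases are admitted by the statement in \cite{MiR20} but are not
reached by the earlier proofs.

\section{The model and the existence result}\label{se:Model}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary
$\Ga=\GD\cup\GN$, where $\GD$ has positive surface measure. Put $I=[0,T]$,
$Q=I\times\Om$, and $\GL=\{F\in\R^{d\times d};\ \det F>0\}$. The unknowns are the
deformation $y$ and the temperature $\theta\ge0$. The free energy density is
$\varphi(\nabla y)+\phi(\nabla y,\theta)+\mathscr H(\nabla^2y)$. With the
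Cauchy--Green tensor $\sfC=F^\top F$, a viscosity tensor $\bbD$, and a heat
conductivity $\bbK$, we define
\begin{align*}
\sel(F,\theta)&=\varphi'(F)+\pl_F\phi(F,\theta),&
\bbA(F,\theta)\dot F&=2F\,\bbD(\sfC,\theta)(F^\top\dot F+\dot F^\top F),\\
\mfw(F,\theta)&=\phi(F,\theta)-\theta\pl_\theta\phi(F,\theta),&
\calK(F,\theta)&=(\det F)\,F^{-1}\bbK(\theta)F^{-\top}.
\end{align*}
These are the elastic stress, the viscous stress, the thermal energy, and the
pulled-back conductivity. The dissipation rate is
$\xi=\bbA\dot F{:}\dot F=\dot\sfC{:}\bbD\dot\sfC$. Unless indicated otherwise, all
these functions are evaluated at $F=\nabla y$ and $\theta$. The system reads
\begin{subequations}\label{system}
\begin{align}
&-\DIV\big(\bbA\nabla\dot y+\sel-\DIV\mathscr H'(\nabla^2y)\big)=g,\\
&\dot w-\DIV(\calK\nabla\theta)=h\quad\text{with }\ w=\mfw(\nabla y,\theta),\quad
h=\xi+\pl_F\phi{:}\nabla\dot y .
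\end{align}
\end{subequations}
We impose $y=\id$ on $\GD$, a traction $f$ on $\GN$, the natural condition for the
hyperstress, and $\calK\nabla\theta\cdot\vec n=\kappa(\theta_\flat-\theta)$ on
$\Ga$. The modeling is explained in \cite[Sec.\,2]{MiR20}.

We use the spaces
\[
V=\{z\in H^1(\Om;\R^d);\ z|_{\GD}=0\},\qquad
\calY_0=V\cap W^{2,p}(\Om;\R^d),\qquad \calY=\id+\calY_0,
\]
the load $\langle\ell(t),z\rangle=\int_\Om g(t){\cdot}z\dd x+\int_{\GN}f(t){\cdot}z\dd S$,
and the energies
\[
\calH(y)=\int_\Om\mathscr H(\nabla^2y)\dd x,\quad
\calM(y)=\calH(y)+\int_\Om\varphi(\nabla y)\dd x,\quad
\calE(y,\theta)=\calM(y)+\int_\Om w\dd x .
\]
We write $\mathrm D\calH(y)[z]=\int_\Om\mathscr H'(\nabla^2y)\,\vdots\,\nabla^2z\dd x$
and $r_*=(d{+}2)/(d{+}1)$. Since solutions will be restarted, we define them on
subintervals.

\begin{definition}[Weak solution]\label{def}
A pair $(y,\theta)$ is a \emph{weak solution} on $J=[a,b]\subset I$ with initial
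data $(y_a,\theta_a)$ if the following conditions hold.

{\rm(i)} $y\in C_{\rm w}(J;W^{2,p})\cap H^1(J;H^1)$ takes values in $\calY$,
$y(a)=y_a$, and $\min_{J\times\ol\Om}\det\nabla y>0$.

{\rm(ii)} $0\le\theta\in L^\infty(J;L^1)\cap L^r(J;W^{1,r})$ for all $1\le r<r_*$.

{\rm(iii)} For a.a.\ $t\in J$, all $z\in\calY_0$, and all Lipschitz functions $v$
on $J\times\ol\Om$,
\begin{subequations}
\begin{align}\label{mom}
&\mathrm D\calH(y(t))[z]+\int_\Om(\bbA\nabla\dot y+\sel)(t){:}\nabla z\dd x
=\langle\ell(t),z\rangle,\\
\nonumber
&\int_\Om w(t)v(t)\dd x+\int_a^t\!\!\int_\Om
\big(\calK\nabla\theta{\cdot}\nabla v-w\dot v-hv\big)\dd x\dd t'\\
\label{heat}
&\hspace{6em}+\int_a^t\!\!\int_\Ga\kappa(\theta-\theta_\flat)v\dd S\dd t'
=\int_\Om\mfw(\nabla y_a,\theta_a)v(a)\dd x .
\end{align}
\end{subequations}
\end{definition}

For $J=I$, such a pair is a weak solution in the sense of
\cite[Def.\,2.1]{MiR20}. To see this, integrate \eqref{mom} in time, and let
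$t\to T$ in \eqref{heat} with $v(T)=0$.

We assume that there are $p>d$, $q\ge pd/(p{-}d)$, $s>0$, and $\eps,K>0$ such that
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^2(\GL),\qquad\varphi(F)\ge\eps|F|^s+\eps(\det F)^{-q};\\
\nonumber
&\phi\text{ is continuous on }\GL\times[0,\infty)\text{ and }C^2\text{ for }\theta>0,\\
\label{ass-phi}
&\qquad\phi(F,0)=0,\qquad|\pl_F\phi|\le K(1+|F|^{s/2});\\
\label{ass-phi2}
&\pl^2_{FF}\phi\le K,\qquad|\theta\pl^2_{F\theta}\phi|\le K,\qquad
\eps\le-\theta\pl^2_{\theta\theta}\phi\le K;\\
&\mathscr H\text{ is convex and }C^1,\qquad
\eps|G|^p\le\mathscr H(G)\le K(1+|G|^p);\\
&\bbD\text{ is continuous and symmetric on }\R^{d\times d}_{\rm sym},\quad
\eps|\dot\sfC|^2\le\dot\sfC{:}\bbD\dot\sfC\le K|\dot\sfC|^2;\\
&\bbK\text{ is bounded, continuous, and uniformly positive definite};\\
&g\in L^2(Q;\R^d),\qquad f\in L^2(I{\times}\GN;\R^d),\qquad\kappa\ge0;\\
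&y_0\in\calY,\quad\det\nabla y_0\ge\eps,\quad0\le\theta_0\in L^1(\Om),\quad
0\le\theta_\flat\in L^1(I{\times}\Ga).
\end{align}
\end{subequations}
As in \cite{MiR20}, the model is frame indifferent. Apart from the form of $\bbA$,
the only consequence that we use, and only when $s\le1$, is
\begin{equation}\label{frame}
\phi(OF,\theta)=\phi(F,\theta)\quad\text{for all }O\in\mathrm{SO}(d).
\end{equation}
For the global result we also assume
\begin{equation}\label{loads}
g\in W^{1,1}(I;L^2(\Om;\R^d)),\qquad f\in W^{1,1}(I;L^2(\GN;\R^d)).
\end{equation}

\begin{theorem}[Existence of energy-conserving weak solutions]\label{thm:Main}
Assume \eqref{ass} and \eqref{loads}, and also \eqref{frame} if $s\le1$. Then there
is a weak solution on $I$ with initial data $(y_0,\theta_0)$. In particular,
$\nabla\theta\in L^r(Q;\R^d)$ for all $1\le r<(d{+}2)/(d{+}1)$. The function
$\calH(y(\cdot))$ is absolutely continuous, and for a.a.\ $t\in I$ we have the
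mechanical and the total energy balance
\begin{align}\label{mech}
&\frac{\mathrm d}{\mathrm dt}\calH(y)+\int_\Om\big(\xi+\sel{:}\nabla\dot y\big)\dd x
=\langle\ell,\dot y\rangle,\\
\label{total}
&\calE(y(t),\theta(t))=\calE(y_0,\theta_0)+\int_0^t\Big(\langle\ell,\dot y\rangle
+\int_\Ga\kappa(\theta_\flat-\theta)\dd S\Big)\dd t'.
\end{align}
\end{theorem}

\begin{remark}[{\it Comparison with {\rm\cite[Thm.\,2.2]{MiR20}}}]
Our references to \cite{MiR20} follow its arXiv version. Conditions \eqref{ass} are
implied by the hypotheses (2.30) there. We have dropped the requirements that
$\phi$ be non-negative and $C^2$ up to $\theta=0$, since each contradicts the last
bound in \eqref{ass-phi2}. Positive measure of $\GD$ is used tacitly in
\cite{MiR20}.

Condition \eqref{loads} is missing from the printed statement of that theorem. It
is imposed in its proof, see \cite[(6.1)]{MiR20}, and it is assumed in
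\cite{BFK23,BF26}. We do not prove global existence without it. Under \eqref{ass}
alone we obtain a local solution (Proposition~\ref{pr:Local}), and
Example~\ref{ex:Blow} shows that a global one need not exist. The stored energy
$\varphi$ in that example is not frame indifferent. We do not know whether
\eqref{loads} can be omitted when $\varphi$ is frame indifferent.
\end{remark}

\section{Auxiliary results}\label{se:Aux}

For $R>0$ we put
\[
\mathcal B_R=\{y\in\calY;\ \|y\|_{H^1}+\calH(y)\le R\},\qquad
\calS_R=\{y\in\mathcal B_R;\ \det\nabla y\ge1/R\}.
\]
Both sets are bounded and weakly closed in $W^{2,p}$, hence compact in
$C^1(\ol\Om;\R^d)$. In particular, the $H^1$-metric and the $C^1$-metric are
uniformly equivalent on them. The gradients of all $y\in\calS_R$ take values in one
compact subset of $\GL$.

\subsection{The coefficients and the determinant}

\begin{lemma}[Coefficients]\label{le:Coeff}
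Set $\pl_F\phi(F,0)=0$ and $\mfw(F,0)=0$. For $F$ in a compact subset of $\GL$ and
$\theta\ge0$, the functions $\bbA$, $\sel$, $\pl_F\phi$, and $\calK$ are bounded and
continuous, and $\calK$ is uniformly positive definite. The function $\mfw$ is
continuous, and $\eps\le\pl_\theta\mfw\le K$ for $\theta>0$. If $y\in\calS_R$ and
$0\le\theta\in H^1(\Om)$, then $w=\mfw(\nabla y,\theta)\in H^1(\Om)$ and
\begin{equation}\label{gradw}
\nabla w=\mathfrak c\,\nabla\theta+\mathfrak b\quad\text{with }\
\eps\le\mathfrak c\le K,\quad|\mathfrak b|\le C_R|\nabla^2y|.
\end{equation}
\end{lemma}

\begin{proof}
In the first two assertions, only continuity at $\theta=0$ is not immediate from
\eqref{ass}. If the closed ball $B_\rho(F)$ lies in $\GL$, then Taylor's formula in
the direction $-\pl_F\phi$ and $\pl^2_{FF}\phi\le K$ give
\begin{equation}\label{taylor}
|\pl_F\phi(F,\theta)|\le\frac2\rho\max_{B_\rho(F)}|\phi(\cdot,\theta)|+\frac{K\rho}2 .
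\end{equation}
Letting $\theta\to0$ and then $\rho\to0$ shows that $\pl_F\phi\to0$ locally
uniformly in $F$. The same holds for $\mfw$, because
$|\pl_\theta\phi(F,\theta)-\pl_\theta\phi(F,1)|\le K|\log\theta|$. Finally,
$\pl_F\mfw=\pl_F\phi-\theta\pl^2_{F\theta}\phi$ is bounded for bounded $F$. Apply the
chain rule to $\mfw(\nabla y,\theta+1/n)$ and take weak* limits of the two bounded
partial derivatives. This gives \eqref{gradw}.
\end{proof}

\begin{lemma}[Healey--Kr\"omer]\label{le:HK}
If $\det\nabla y>0$ on $\ol\Om$ and
$\|y\|_{W^{2,p}}+\int_\Om(\det\nabla y)^{-q}\dd x\le M$, then $\det\nabla y$ is
bounded below by a positive constant depending only on $M$.
\end{lemma}

\begin{proof}
The function $\delta=\det\nabla y$ is H\"older continuous with exponent
$\lambda=1-d/p$ and constant $C_M$. Every $x\in\ol\Om$ is the vertex of a cone in
$\Om$ with fixed opening and height $\rho_0$. Thus
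$M\ge c\int_0^{\rho_0}\rho^{d-1}(\delta(x)+C_M\rho^\lambda)^{-q}\dd\rho$. Since
$\lambda q\ge d$, this integral tends to infinity as $\delta(x)\to0$.
\end{proof}

\subsection{Korn's inequality}

We use the classical inequality
$\|u\|_{H^1}\le C(\|\nabla u+\nabla u^\top\|_{L^2}+\|u\|_{L^2})$ for
$u\in H^1(\Om;\R^d)$.

\begin{lemma}[Coercivity of the viscosity]\label{le:Korn}
For each $R$ there is $c_R>0$ such that
$\int_\Om\bbA(\nabla y,\theta)\nabla z{:}\nabla z\dd x\ge c_R\|z\|_{H^1}^2$ for all
$y\in\calS_R$, all $z\in V$, and all measurable $\theta\ge0$.
\end{lemma}

\begin{proof}
Let $F=\nabla y$ and $e_y(z)=F^\top\nabla z+\nabla z^\top F$. The integrand is at
least $\eps|e_y(z)|^2$. The field $u=F^\top z$ satisfies
$|\nabla u-F^\top\nabla z|\le|z|\,|\nabla^2y|$. The classical inequality for $u$
and H\"older's inequality therefore give
\[
\|z\|_{H^1}\le C_R\big(\|e_y(z)\|_{L^2}+\|z\|_{L^{2p/(p-2)}}\big).
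\]
Since $p>d$, the space $H^1$ embeds compactly into $L^{2p/(p-2)}$. If the lemma
were false, there would be $y_n\in\calS_R$ and $z_n\in V$ with $\|z_n\|_{H^1}=1$
and $e_{y_n}(z_n)\to0$ in $L^2$. Along a subsequence, $y_n\to y\in\calS_R$ in $C^1$
and $z_n\weak z$ in $V$. Then $e_y(z)=0$, and the last display shows $z\ne0$.

The map $y$ is a local $C^1$-diffeomorphism. Locally, $z\circ y^{-1}$ has the
gradient $F^{-\top}(F^\top\nabla z)F^{-1}$, which is skew. Hence $z=Wy+\beta$
locally, with a skew matrix $W$ and $\beta\in\R^d$. The pair $(W,\beta)$ is locally
constant, so it is constant on $\Om$. On $\GD$ we get $Wx+\beta=0$. Unless
$(W,\beta)=0$, this confines $\GD$ to an affine space of dimension at most $d-2$.
So $z=0$, a contradiction.
\end{proof}

\subsection{The chain rule}

We recall \cite[Lem.\,3.3]{Bre73}. Let $\mathcal J$ be a proper, convex, lower
semicontinuous functional on a Hilbert space $X$. Let $u\in H^1(J;X)$ and
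$\varXi\in L^2(J;X^*)$ satisfy $\varXi(t)\in\pl\mathcal J(u(t))$ a.e. Then
$\mathcal J(u(\cdot))$ is absolutely continuous on the closed interval $J$, with
derivative $\langle\varXi,\dot u\rangle$.

Take $X=V$, and let $\mathcal J(u)=\calH(\id+u)$ on $\calY_0$ and $\mathcal J=\infty$
elsewhere. This functional is convex and lower semicontinuous. As $\calH$ is
G\^ateaux differentiable on $\calY$, for $y\in\calY$ and $\varXi\in V^*$ we have
\begin{equation}\label{subdiff}
\calH(\tilde y)\ge\calH(y)+\langle\varXi,\tilde y-y\rangle\ \ \forall\,\tilde y\in\calY
\quad\Longleftrightarrow\quad
\mathrm D\calH(y)[z]=\langle\varXi,z\rangle\ \ \forall\,z\in\calY_0 .
\end{equation}
Consequently, \emph{if $y$ satisfies Definition~\ref{def}{\rm(i)} and \eqref{mom}
for some measurable $\theta\ge0$, then $\calH(y(\cdot))$ is absolutely continuous
and \eqref{mech} holds.}

\section{Time discretization on a short interval}\label{se:Disc}

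In this section and the next we assume only \eqref{ass}. Fix $R>0$,
$J=[a,b]\subset I$, $y_a\in\calS_R$, and $0\le\theta_a\in L^1(\Om)$. For
$\tau=(b-a)/N$ let $J_k=(a+(k{-}1)\tau,a+k\tau]$. Let $\ell^k$ and $\theta_\flat^k$
be the means over $J_k$ of $\ell$ and of $\min\{\theta_\flat,1/\tau\}$. We write
$w^k=\mfw(\nabla y^k,\theta^k)$ and $\delta_\tau y^k=(y^k-y^{k-1})/\tau$. A
superscript $k$ on a coefficient means evaluation at $(\nabla y^k,\theta^k)$.

Starting from $y^0=y_a$ and $\theta^0=\min\{\theta_a,1/\tau\}$, we seek first
$y^k\in\calY$ and then $\theta^k\in H^1(\Om)$ such that, for all $z\in\calY_0$ and
$v\in H^1(\Om)$,
\begin{subequations}\label{scheme}
\begin{align}\label{mom-k}
&\mathrm D\calH(y^k)[z]+\int_\Om\big(\bbA^{k-1}\nabla\delta_\tau y^k+\sel^{k-1}\big)
{:}\nabla z\dd x=\langle\ell^k,z\rangle,\\
\label{heat-k}
&\int_\Om\big(\delta_\tau w^k\,v+\calK^{k-1}\nabla\theta^k{\cdot}\nabla v\big)\dd x
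+\int_\Ga\kappa(\theta^k-\theta_\flat^k)v\dd S=\int_\Om h^kv\dd x,
\end{align}
where
\begin{equation}\label{cut}
h^k=\max\{\tilde h^k,-w^{k-1}/\tau\},\qquad
\tilde h^k=\big(\bbA^{k-1}\nabla\delta_\tau y^k+\pl_F\phi^{k-1}\big)
{:}\nabla\delta_\tau y^k .
\end{equation}
\end{subequations}

\begin{proposition}[Discrete solutions]\label{pr:Disc}
For each $R$ there is $\eta>0$, independent of $a$, $y_a$, $\theta_a$, and $N$,
such that for $b-a\le\eta$ the scheme \eqref{scheme} has a solution with
\begin{equation}\label{est-y}
y^k\in\calS_{2R},\qquad\theta^k\ge0,\qquad
\sum_{k=1}^N\tau\|\delta_\tau y^k\|_{H^1}^2\le3R/c_{2R}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $y^j\in\calS_{2R}$ and $0\le\theta^j\in L^2(\Om)$ have been found for
$j<k$.

\STEP{Mechanical step.} By Lemma~\ref{le:Korn}, the convex continuous functional
\[
y\mapsto\calH(y)+\int_\Om\Big(\frac1{2\tau}\bbA^{k-1}\nabla(y-y^{k-1}){:}
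\nabla(y-y^{k-1})+\sel^{k-1}{:}\nabla y\Big)\dd x-\langle\ell^k,y\rangle
\]
is coercive on $\calY$. Its minimizer $y^k$ solves \eqref{mom-k}. For $j\le k$, test
the $j$-th equation by $y^j-y^{j-1}$ and use the convexity of $\calH$. Summation
gives
\begin{equation}\label{ineq}
\calH(y^k)+\sum_{j=1}^k\tau\int_\Om\big(\bbA^{j-1}\nabla\delta_\tau y^j
+\sel^{j-1}\big){:}\nabla\delta_\tau y^j\dd x
\le\calH(y_a)+\sum_{j=1}^k\tau\langle\ell^j,\delta_\tau y^j\rangle .
\end{equation}
The stresses $\sel^{j-1}$ are bounded by a constant that depends on $R$ but not on
the temperature. Hence Lemma~\ref{le:Korn} and Young's inequality yield
\[
\calH(y^k)+\frac{c_{2R}}2\sum_{j=1}^k\tau\|\delta_\tau y^j\|_{H^1}^2
\le\calH(y_a)+C_R\int_a^b\big(1+\|\ell\|_{V^*}^2\big)\dd t .
\]
Choose $\eta$ so that the last term is at most $R/2$ on every interval of length at
most $\eta$. This gives the bound on the sum in \eqref{est-y}, and therefore
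$\|y^k-y_a\|_{H^1}\le(3R\eta/c_{2R})^{1/2}$. For small $\eta$ this is at most $R/2$,
so $y^k\in\mathcal B_{2R}$. On $\mathcal B_{2R}$, closeness in $H^1$ implies
closeness in $C^1$. After one more reduction of $\eta$, depending only on $R$, we
thus have $\det\nabla y^k\ge1/(2R)$.

\STEP{Thermal step.} Since $\delta_\tau y^k\in W^{1,\infty}$, we have
$h^k\in L^\infty(\Om)$. Put $\mfw(F,\theta)=\theta$ for $\theta<0$. Then
\eqref{heat-k} is an equation for a Lipschitz continuous, strongly monotone operator
$H^1\to(H^1)^*$, so it has a unique solution $\theta^k$. Its data
$w^{k-1}/\tau+h^k$ and $\kappa\theta_\flat^k$ are non-negative by \eqref{cut}.
Testing by $\min\{\theta^k,0\}$ shows $\theta^k\ge0$.
\end{proof}

From now on $b-a\le\eta$. On $J_k$ we put $\ol y_\tau=y^k$ and
$\ul y_\tau=y^{k-1}$, and $y_\tau$ is the continuous piecewise affine interpolant.
The same notation is used for the other quantities. We also put $h_\tau=h^k$ and
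$\tilde h_\tau=\tilde h^k$ on $J_k$, and $Q_J=J\times\Om$.

\begin{proposition}[Estimates for the temperature]\label{pr:Temp}
For $1\le r<r_*$, the following families are bounded independently of $\tau$:
\[
\ol w_\tau,\ \ol\theta_\tau\ \text{ in }\ L^\infty(J;L^1)\cap L^r(J;W^{1,r}),\qquad
\dot w_\tau\ \text{ in }\ L^1\big(J;(W^{1,\infty})^*\big).
\]
\end{proposition}

\begin{proof}
By \eqref{est-y} and $|h_\tau|\le|\tilde h_\tau|\le C(1+|\nabla\dot y_\tau|^2)$, the
source $h_\tau$ is bounded in $L^1(Q_J)$. Testing \eqref{heat-k} by $1$ gives
$\|w^k\|_{L^1}\le C$.

For $m\ge1$, test \eqref{heat-k} by $\min\{w^k,m\}$. The convex function
$\varPhi(w)=\int_0^w\min\{\omega,m\}\dd\omega$ satisfies $0\le\varPhi(w)\le mw$ and
$(w^k-w^{k-1})\min\{w^k,m\}\ge\varPhi(w^k)-\varPhi(w^{k-1})$. By \eqref{gradw},
\[
\calK^{k-1}\nabla\theta^k{\cdot}\nabla w^k\ge c|\nabla w^k|^2-C|\nabla^2y^k|^2 .
\]
The boundary term containing $\theta^k$ is non-negative. Summing over $k$, we find
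that $u=\min\{\ol w_\tau,m\}$ satisfies $\int_{Q_J}|\nabla u|^2\dd x\dd t\le Cm$.
Also $\|u(t)\|_{L^2}^2\le m\|u(t)\|_{L^1}\le Cm$. The Gagliardo--Nirenberg
inequality $\int_\Om|u|^{2+2/d}\dd x\le C\|u\|_{L^1}^{2/d}\|u\|_{H^1}^2$ now gives
$m^{2+2/d}|\{\ol w_\tau\ge m\}|\le Cm$. For $\lambda\ge1$ and
$m=\lambda^{d/(d+1)}$ we obtain
\[
|\{|\nabla\ol w_\tau|>\lambda\}|\le|\{\ol w_\tau\ge m\}|+|\{|\nabla u|>\lambda\}|
\le C\big(m^{-1-2/d}+m\lambda^{-2}\big)=2C\lambda^{-r_*}.
\]
So $\nabla\ol w_\tau$ is bounded in $L^r(Q_J)$ for $r<r_*$, and Poincar\'e's
inequality completes the bound for $\ol w_\tau$. The bound for $\ol\theta_\tau$
follows from $\eps\theta^k\le w^k$ and \eqref{gradw}. The bound for $\dot w_\tau$
follows from \eqref{heat-k} and the trace theorem.
\end{proof}

\section{The limit $\tau\to0$}\label{se:Limit}

We use the following case of \cite[Thm.\,5]{Sim87}. Let $X\subset B\subset Y$ be
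Banach spaces, with the first embedding compact. A bounded family in $L^1(J;X)$ is
relatively compact in $L^1(J;B)$ if
$\|u(\cdot+\rho)-u\|_{L^1(a,b-\rho;Y)}\to0$ uniformly as $\rho\to0$.

\begin{proposition}[Local existence]\label{pr:Local}
Assume \eqref{ass}, and let $\eta$ be as in Proposition~\ref{pr:Disc}. If
$b-a\le\eta$, $y_a\in\calS_R$, and $0\le\theta_a\in L^1(\Om)$, then there is a weak
solution on $[a,b]$ with initial data $(y_a,\theta_a)$.
\end{proposition}

\begin{proof}
We pass to subsequences without relabeling.

\STEP{Step 1: Compactness.} By \eqref{est-y}, the functions $y_\tau$ take values in
the convex set $\mathcal B_{2R}$ and are equicontinuous in $H^1$. By the
Arzel\`a--Ascoli theorem,
\[
y_\tau,\ \ol y_\tau,\ \ul y_\tau\to y\ \text{ in }C^1(\ol\Om;\R^d),
\text{ uniformly on }J,\qquad\dot y_\tau\weak\dot y\ \text{ in }L^2(J;V).
\]
The limit takes values in $\calS_{2R}$ and satisfies Definition~\ref{def}(i).

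For $Y=(W^{1,\infty})^*$ we have
$\|\ol w_\tau(\cdot+\rho)-\ol w_\tau\|_{L^1(a,b-\rho;Y)}\le\rho\|\dot w_\tau\|_{L^1(J;Y)}$.
So Proposition~\ref{pr:Temp} and the quoted theorem, with $X=W^{1,1}$ and $B=L^1$,
give $\ol w_\tau\to w$ in $L^1(Q_J)$. The function $\ul w_\tau$ is the shift of
$\ol w_\tau$ by $\tau$, except on $J_1$, where it equals $w^0$. Hence also
$\ul w_\tau,w_\tau\to w$ in $L^1(Q_J)$. We may assume convergence a.e., and
$w_\tau(t)\to w(t)$ in $L^1(\Om)$ for a.a.\ $t$.

Define $\theta\ge0$ by $\mfw(\nabla y,\theta)=w$. From
\[
\eps|\ol\theta_\tau-\theta|\le|\ol w_\tau-w|
+|\mfw(\nabla y,\theta)-\mfw(\nabla\ol y_\tau,\theta)|
\]
we get $\ol\theta_\tau\to\theta$ a.e., and likewise $\ul\theta_\tau\to\theta$ a.e.
By Proposition~\ref{pr:Temp}, $\ol\theta_\tau\weak\theta$ in $L^r(J;W^{1,r})$ for
$1<r<r_*$, and Definition~\ref{def}(ii) holds. Let $\bbA_\tau$, $\sigma_\tau$,
$\pl_F\phi_\tau$, and $\calK_\tau$ denote $\bbA$, $\sel$, $\pl_F\phi$, and $\calK$ at
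$(\nabla\ul y_\tau,\ul\theta_\tau)$. By Lemma~\ref{le:Coeff}, they are uniformly
bounded and converge a.e.\ to their values at $(\nabla y,\theta)$.

\STEP{Step 2: The mechanical equation.} Define $\varXi_\tau\in L^2(J;V^*)$ by
\[
\langle\varXi_\tau,z\rangle=\langle\ol\ell_\tau,z\rangle
-\int_\Om(\bbA_\tau\nabla\dot y_\tau+\sigma_\tau){:}\nabla z\dd x ,
\]
and define $\varXi$ by the same formula for the limit functions. Since
$\ol\ell_\tau\to\ell$ in $L^2(J;V^*)$, Step~1 gives $\varXi_\tau\weak\varXi$ in this
space. By \eqref{mom-k} and \eqref{subdiff},
\[
\calH(\tilde y)\ge\calH(\ol y_\tau)+\langle\varXi_\tau,\tilde y-\ol y_\tau\rangle
\quad\text{for all }\tilde y\in\calY .
\]
Integrate over any subinterval of $J$. The inequality passes to the limit, because
$\calH$ is lower semicontinuous and $\ol y_\tau\to y$ strongly in $L^2(J;H^1)$. The
limit inequality then holds for all $\tilde y$ at every common Lebesgue point of
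$\calH(y)$, $\varXi$, and $\langle\varXi,y-\id\rangle$. By \eqref{subdiff}, this is
\eqref{mom}. The chain rule now gives \eqref{mech}.

\STEP{Step 3: Strong convergence of the strain rates.} Use \eqref{ineq} with $k=N$,
the lower semicontinuity of $\calH$, and then \eqref{mech}:
\begin{align*}
\limsup_{\tau\to0}\int_{Q_J}\bbA_\tau\nabla\dot y_\tau{:}\nabla\dot y_\tau\dd x\dd t
&\le\calH(y_a)-\calH(y(b))+\int_J\Big(\langle\ell,\dot y\rangle
-\int_\Om\sel{:}\nabla\dot y\dd x\Big)\dd t\\
&=\int_{Q_J}\bbA\nabla\dot y{:}\nabla\dot y\dd x\dd t .
\end{align*}
The tensors $\bbA_\tau$ are symmetric, and
$\bbA_\tau\nabla\dot y\to\bbA\nabla\dot y$ strongly in $L^2(Q_J)$. Expanding the
square and using Lemma~\ref{le:Korn}, we conclude that
\[
c_{2R}\|\dot y_\tau-\dot y\|_{L^2(J;V)}^2\le
\int_{Q_J}\bbA_\tau\nabla(\dot y_\tau-\dot y){:}\nabla(\dot y_\tau-\dot y)\dd x\dd t\to0 .
\]

\STEP{Step 4: The heat equation.} By Step~3, $\tilde h_\tau\to h$ in $L^1(Q_J)$, and
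we may assume convergence a.e. We claim that $h_\tau\to h$ a.e. Where $w>0$, we have
$-\ul w_\tau/\tau\to-\infty$, so eventually $h_\tau=\tilde h_\tau$. Where $w=0$, we
have $\theta=0$, hence $\pl_F\phi=0$ and $h=\xi\ge0$. There the claim follows from
$\tilde h_\tau\le h_\tau\le\max\{\tilde h_\tau,0\}$. Since
$|h_\tau|\le|\tilde h_\tau|$, Vitali's theorem gives $h_\tau\to h$ in $L^1(Q_J)$.

For a Lipschitz function $v$, test \eqref{heat-k} by $v(t')$, integrate over
$t'\in(a,t)$, and integrate by parts in time:
\begin{align*}
\int_\Om w_\tau(t)v(t)\dd x&+\int_a^t\!\!\int_\Om
\big(\calK_\tau\nabla\ol\theta_\tau{\cdot}\nabla v-w_\tau\dot v-h_\tau v\big)\dd x\dd t'\\
&+\int_a^t\!\!\int_\Ga\kappa(\ol\theta_\tau-\ol\theta_{\flat,\tau})v\dd S\dd t'
=\int_\Om w^0v(a)\dd x .
\end{align*}
We have $w^0\to\mfw(\nabla y_a,\theta_a)$ and
$\ol\theta_{\flat,\tau}\to\theta_\flat$ in $L^1$, and the traces of
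$\ol\theta_\tau$ converge weakly. So \eqref{heat} follows for every $t$ with
$w_\tau(t)\to w(t)$ in $L^1(\Om)$.
\end{proof}

\section{Global solutions}\label{se:Global}

\subsection{Energy balances and continuation}\label{su:Cont}

\begin{lemma}[A priori bound]\label{le:Apriori}
Under the hypotheses of Theorem~\ref{thm:Main}, there is $R$ with the following
property. Every weak solution on an interval $[0,b]\subset I$ with initial data
$(y_0,\theta_0)$ satisfies \eqref{mech} and \eqref{total}, and $y(t)\in\calS_R$ for
all $t\in[0,b]$.
\end{lemma}

\begin{proof}
The chain rule of Section~\ref{se:Aux} gives \eqref{mech}. The function $\nabla y$
is continuous, has its values in a compact subset of $\GL$, and lies in
$H^1(0,b;L^2)$. So $\int_\Om\varphi(\nabla y)\dd x$ has the weak time derivative
$\int_\Om\varphi'(\nabla y){:}\nabla\dot y\dd x$, and \eqref{mech} becomes
\begin{equation}\label{mechM}
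\calM(y(t))+\int_0^t\!\!\int_\Om h\dd x\dd t'
=\calM(y_0)+\int_0^t\langle\ell,\dot y\rangle\dd t' .
\end{equation}
Adding \eqref{heat} with $v=1$ gives \eqref{total}.

Let $L=1+\max_{[0,b]\times\ol\Om}|\nabla y|$. The constants $C$ below depend only on
the data of the problem on $I$. By \eqref{loads}, we can integrate by parts in time.
With Poincar\'e's inequality this gives
$|\int_0^t\langle\ell,\dot y\rangle\dd t'|\le CL$. Since $\theta\ge0$, \eqref{total}
and Morrey's inequality imply
\begin{equation}\label{linear}
\calM(y(t))+\|\theta(t)\|_{L^1}\le CL,\qquad
|\nabla y(t,x)-\nabla y(t,x')|\le CL^{1/p}
\end{equation}
for a.a.\ $t$ and all $x,x'$. By continuity, the bounds on $y$ hold for all $t$.

It remains to bound $|\nabla y(t,\cdot)|$ at one point. The coercivity of $\varphi$
gives $\min_x|\nabla y(t,x)|\le CL^{1/s}$. For $s>1$ we get
$L\le C(L^{1/p}+L^{1/s})$, so $L\le C$. For $s\le1$, Lemma~\ref{le:Small} below
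supplies the exponent $1-1/(4d)$ in place of $1/s$, with the same conclusion. Now
$\calM(y(t))$ and $\|y(t)\|_{W^{2,p}}$ are bounded, and Lemma~\ref{le:HK} bounds the
determinant from below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $R$ from Lemma~\ref{le:Apriori}, so large that $y_0\in\calS_R$, and let $\eta$
be the corresponding number from Proposition~\ref{pr:Disc}.
Proposition~\ref{pr:Local} gives a solution on $[0,\min\{\eta,T\}]$.

Suppose that we have a solution on $[0,b]$ with $b<T$. Choose
$a\in(b-\eta/2,b)$ such that $0\le\theta(a)\in L^1(\Om)$ and \eqref{heat} holds at
$t=a$. By Lemma~\ref{le:Apriori}, $y(a)\in\calS_R$. So there is a solution on
$[a,\min\{a+\eta,T\}]$ with initial data $(y(a),\theta(a))$. Joining the two at
time $a$ gives a solution on $[0,\min\{a+\eta,T\}]$, because the identities
\eqref{heat} add. Each step gains at least $\eta/2$ or reaches $T$, so finitely many
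steps suffice. The energy balances hold by Lemma~\ref{le:Apriori}.
\end{proof}

\subsection{Weak coercivity}\label{su:Small}

If $s\le1$ and $\GD$ lies in a hyperplane, the energy $\calM$ need not dominate the
work of the loads along affine deformations. In this case the dissipation takes its
place. This subsection is not needed for $s>1$; the paper \cite{BFK23} works with
quadratic growth.

\begin{lemma}\label{le:Small}
Under \eqref{frame}, the bounds \eqref{linear} imply
$\min_x|\nabla y(t,x)|\le CL^{1-1/(4d)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The coupling stress grows logarithmically.} By \eqref{frame},
$\pl_\theta\phi(F,1)=\pl_\theta\phi(\sqrt\sfC,1)$. Integrating
$|\pl^2_{F\theta}\phi(\cdot,1)|\le K$ along the segment from the identity matrix to
$\sqrt\sfC$ gives $|\pl_\theta\phi(F,1)|\le C(1+|F|)$. The last bound in
\eqref{ass-phi2} then yields $|\phi(F,\theta)|\le C\sqrt\theta\,(1+|F|)$ for
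$\theta\le1$. Let $\nu=2+|F|+|F^{-1}|$. By \eqref{taylor} with $\rho=1/\nu$, we have
$|\pl_F\phi|\le C$ for $\theta\le\nu^{-4}$. Integrating
$|\pl^2_{F\theta}\phi|\le K/\theta$ from there, we obtain
\[
|\pl_F\phi(F,\theta)|\le C\log(\nu+\theta)\quad\text{for all }\theta\ge0 .
\]

\STEP{Step 2: The inverse of $F=\nabla y$.} At almost every point of $\GD$, the
matrix $F$ is the identity on the tangent hyperplane. By \eqref{linear}, at every
point of $\Om$ all singular values of $F$ except the largest are therefore at most
$CL^{1/p}$. Hence $|\operatorname{Cof}F|\le CL^{1+(d-2)/p}$. Since
$\|1/\det F\|_{L^q}\le CL^{1/q}$ and $p,q>d$, we get
$\|F^{-1}\|_{L^q}\le CL^{2-1/d}$. In particular $\|\nu+\theta\|_{L^1}\le CL^2$.
Put $S=F^{-1}\pl_F\phi$, and estimate $\log(\nu+\theta)\le C(\nu+\theta)^\mu$ with
$\mu=\min\{\frac1{4d},\frac{q-2}{2q}\}$. H\"older's inequality gives
$\|S\|_{L^2}\le CL^{2-1/(2d)}$ for a.a.\ $t$.

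\STEP{Step 3: The dissipation.} By \eqref{frame}, $S$ is symmetric. So
$h=\xi+\frac12S{:}\dot\sfC\ge\frac\eps2|\dot\sfC|^2-C|S|^2$. Now \eqref{mechM} shows
$\int_0^b\|\dot\sfC\|_{L^2}^2\dd t\le CL^{4-1/d}$. Therefore
$\min_x|F(t,x)|^4\le C\|\sfC(t)\|_{L^2}^2\le CL^{4-1/d}$.
\end{proof}

\subsection{The time regularity of the loads}\label{su:Loads}

\begin{example}[{\it Blow-up under a bounded traction}]\label{ex:Blow}
Let $d=2$, $p=6$, $q=3$, $s=2$, and $T=1$. Let $\Om$ be smooth, and let $\GD$ be a
segment in $\{x_2=0\}$. Take $\mathscr H(G)=|G|^6$,
$\phi=\theta(1-\log\theta)$, $\xi=|\dot\sfC|^2$, and $g=0$. The mechanical equation
then does not involve $\theta$. We construct $\varphi$ and a bounded $f$ such that
\eqref{ass} holds but there is no weak solution on $I$.

With $u=1-t$ and a constant $\varLambda>0$, put
\begin{gather*}
\delta=u^3(2+\sin u^{-12}),\qquad\gamma=(16u^{-4}-\delta^2)^{1/2},\\
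F(t)=\begin{pmatrix}1&\gamma\\0&\delta\end{pmatrix},\qquad
\sigma(t)=\varLambda u^{10}\dot\delta\,e_2\otimes e_2 .
\end{gather*}
Then $\dot\delta=12u^{-10}\cos u^{-12}+O(u^2)$, so $\sigma$ is bounded. Moreover
$\sfC_{12}=\gamma\ge2u^{-2}$ and $\sfC_{22}=16u^{-4}$, which gives
$|\dot\sfC|=O(u^{-5})$. An integration by parts shows
$\int_0^t\sigma{:}\dot F\dd t'=\varLambda(8u^{-9}+O(1))$. Choosing first
$\varLambda$ and then $m_0$ large, we obtain
\[
m(t):=m_0+\int_0^t\big(\sigma{:}\dot F-|\dot\sfC|^2\big)\dd t'>18u^{-9}
\ge|F(t)|^2+(\det F(t))^{-3}.
\]
Let $P=\sigma-\bbA(F)\dot F$, so that $\dot m=P{:}\dot F$. The function $|F(t)|$ has
a positive derivative and tends to infinity. Near the curve $F([0,1))$, which is a
closed subset of $\mathrm{GL}^+(2)$, we can thus define
$\varphi(A)=m(t)+P(t){:}(A-F(t))$, where $t$ is determined by $|F(t)|=|A|$. By a
partition of unity we obtain a smooth $\varphi$ on $\mathrm{GL}^+(2)$ with
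$\varphi(A)\ge|A|^2+(\det A)^{-3}$ and $\varphi'(F(t))=P(t)$. Then
$y_*(t,x)=F(t)x$ solves \eqref{mom} for $t<1$, with $f=\sigma\vec n$ and
$y_0=y_*(0)$.

Suppose that $y$ belongs to a weak solution on $[0,1]$ with these data. Smooth
fields vanishing on the segment $\GD$ are dense in $\calY_0$, so \eqref{mom} holds
even if the solution is understood as in \cite[Def.\,2.1]{MiR20}. Let $e=y-y_*$.
Since $\nabla^2e=\nabla^2y$, subtracting the two equations gives, on any $[0,b]$
with $b<1$,
\[
\mathrm D\calH(\id+e)[z]=\int_\Om\big({-}\bbA(\nabla y)\nabla\dot e
+O(|\nabla e|)\big){:}\nabla z\dd x .
\]
The chain rule for $\id+e$ and Lemma~\ref{le:Korn} yield
\[
0\le\calH(y(t))\le\int_0^t\big({-}c\|\dot e\|_{H^1}^2+C\|e\|_{H^1}^2\big)\dd t' .
\]
As $\|e(t)\|_{H^1}^2\le\int_0^t\|\dot e\|_{H^1}^2\dd t'$, Gronwall's lemma gives
$e=0$. So $\nabla y=F(t)$ is unbounded as $t\to1$, which contradicts
$y\in C_{\rm w}(I;W^{2,p})$.
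\end{example}

\end{document}
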